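\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sH}{\mathsf H}
\newcommand{\bu}{\mathbf u}
\newcommand{\fm}{\mathfrak m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact moment asymptotics in every dimension\\ for the wave equation with fractional noise in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
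In this article, we determine the exact growth of the moments of the Skorohod solution of the wave equation with a multiplicative Gaussian noise which is fractional in time, with index $H>1/2$. The result holds in every dimension $d\ge1$ and for every real order $p\ge1$, when the time or the order is large. The spatial covariance may be a bounded function, a Riesz kernel, a product of Riesz kernels or a Dirac mass, subject only to Dalang's condition. The limit is given by a variational problem over complex potentials. It was previously known for $d=1$, $p\ge2$ and the Riesz kernel. In particular, the first absolute moment already grows super-exponentially. For bounded covariances the dependence on $p$ is explicit and has a transition at $p=3/2$.
\end{abstract}

\section{Introduction}

The subject of this article is the hyperbolic Anderson model
\begin{equation}\label{SWE}\tag{SWE}
\begin{cases}
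\dfrac{\partial^2u}{\partial t^2}(t,x)=\Delta u(t,x)+u(t,x)\dot W(t,x), & t>0,\ x\in\R^d,\\[6pt]
u(0,x)=u_0,\qquad \dfrac{\partial u}{\partial t}(0,x)=v_0,
\end{cases}
\end{equation}
understood in the Skorohod sense. The dimension $d\ge1$ is arbitrary, and the constants $u_0,v_0\ge0$ are not both zero. The noise is centered and Gaussian, with
\[
E[\dot W(t,x)\dot W(s,y)]=H(2H-1)|t-s|^{2H-2}f(x-y),\qquad H\in(1/2,1),
\]
where $f$ is the Fourier transform of a nonzero symmetric tempered measure $\mu$. We treat the four kernels of Balan and Conus \cite{BC16}, each with its index $a$:
\begin{itemize}
\item[(i)] $\mu$ is finite, and $a=0$;
\item[(ii)] $f(x)=|x|^{-a}$ with $0<a<d$;
\item[(iii)] $f(x)=\prod_{j=1}^d|x_j|^{-\alpha_j}$ with $\alpha_j\in(0,1)$, and $a=\sum_j\alpha_j$;
\item[(iv)] $d=1$, $f=\delta_0$, and $a=1$.
\end{itemize}
Throughout we assume Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$, which here means $a<2$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set
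\[
\rho=\frac{2H+2-a}{3-a}>1,\qquad \gamma_\rho(p)=\limsup_{t\to\infty}t^{-\rho}\log E|u(t,x)|^p .
\]

Intermittency for the wave equation was first studied by Dalang and Mueller \cite{DM09}, for noise white in time. For the noise above, Theorem~2.1 of \cite{BC16} gives a solution in every dimension, together with the bounds
\begin{align}
E|u(t,x)|^p&\le c_1^p(u_0+tv_0)^p\exp\big(c_2\,p^{(4-a)/(3-a)}t^\rho\big) &&(d\ge1,\ p\ge2),\label{BCup}\\
E|u(t,x)|^2&\ge c_3u_0^2\exp(c_4t^\rho)&&(d\le3).\nonumber
\end{align}
Uniqueness in every dimension is proved in \cite{BS17}, and the optimal existence condition for $d\le3$ in \cite{CDST}. Hu and Wang \cite{HW} obtained lower bounds for higher moments which match \eqref{BCup} up to the constants, when $d\le3$; see also \cite{Qian}. These are the dimensions in which the wave kernel is nonnegative.

Exact constants were found first for other noises. Balan and Song \cite{BS19} computed the second Lyapunov exponent for noise white in time. For time-independent noise and $p\ge2$, the limit is due to Balan, L.~Chen and X.~Chen \cite{BCC} when $d\le3$, and to Wang, Xia and Zheng \cite{WXZ} for rough noise when $d=1$. For the Stratonovich solution with time-dependent noise, the first moment is studied in \cite{XChen} and the second in \cite{LChen}. The work closest to ours is the recent article of Balan, L.~Chen and Wang \cite{BCW}. It gives the exact asymptotics for \eqref{SWE} when $d=1$, $f$ is the kernel (ii), $p\ge2$ and $(u_0,v_0)=(1,0)$.

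Here we obtain the exact asymptotics for all $d\ge1$, all $p\ge1$ and all four kernels. To our knowledge, even the order of growth was unknown for this noise when $d\ge4$, and when $p=1$.

Section~\ref{s:main} states the results and Section~\ref{s:frame} sets up the Gaussian framework. Section~\ref{s:det} studies the wave equation with a deterministic complex potential, and Section~\ref{s:var} the variational constant. The upper and lower bounds are proved in Sections~\ref{s:up} and~\ref{s:low}. An elementary maximization is left to the Appendix.

\section{Main results}\label{s:main}

We need some notation to describe the limit. Let $\cK$ be the complex Hilbert space of potentials
\[
V(y)=\int_{\R^d}e^{i\xi\cdot y}h(\xi)\mu(d\xi),\qquad \|V\|_\cK=\|h\|_{L^2(\mu)},
\]
where the integral is a Fourier transform of distributions. Let $\cT$ be the analogous space on $\R$, built from the spectral measure of $H(2H-1)|t|^{2H-2}$. Then $\cC=\cT\otimes\cK$ is the complexified Cameron--Martin space of the noise, extended to all real times. Its elements are locally square integrable functions $s\mapsto V(s)\in\cK$, and we write $\|V\|$ for their norm.

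The \emph{growth rate} of $V\in\cK$ is
\[
\sigma(V)=\begin{cases}
\sup_y\Re\sqrt{V(y)}&\text{in case (i)},\\[2pt]
\sup\{\Re z:\ \Re z>0,\ z^2\text{ is an eigenvalue of }\Delta+V\text{ on }L^2(\R^d)\}&\text{in cases (ii)--(iv)}.
\end{cases}
\]
Square roots have nonnegative real part, and $\sup\emptyset=0$. For $V\in\cC$ and $\beta\in[0,1]$, let
\[
S(V)=\int_0^1\sigma(V(s))\,ds,\qquad
\cI_\beta(V)=\frac{\|\Re V\|^2}{2(1-\beta)}+\frac{\|\Im V\|^2}{2\beta},
\]
with $0/0=0$ and $c/0=\infty$ for $c>0$. Finally, let
\begin{equation}\label{defM}
M(\beta)=\sup_{V\in\cC}\{S(V)-\cI_\beta(V)\}.
\end{equation}

\begin{theorem}\label{t:main}
Let $d\ge1$, and let $f$ be one of the kernels \textup{(i)--(iv)}, with $a<2$. Put $N=p^{1/(3-a)}t^\rho$. Then
\[
\frac1N\log\frac{\|u(t,x)\|_p}{u_0+tv_0}-M\Big(\frac1p\Big)\longrightarrow0\qquad\text{as }N\to\infty,
\]
uniformly over real $p\ge1$, $t>0$ and $x\in\R^d$. In particular,
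\begin{align*}
\lim_{t\to\infty}t^{-\rho}\log E|u(t,x)|^p&=p^{(4-a)/(3-a)}M(1/p)&&\text{for every }p\ge1,\\
\lim_{p\to\infty}p^{-(4-a)/(3-a)}\log E|u(t,x)|^p&=t^\rho M(0)&&\text{for every }t>0.
\end{align*}
\end{theorem}

The second result describes the constant.

\begin{theorem}\label{t:M}
Under the same assumptions, the following hold.
\begin{itemize}
\item[\textup{(a)}] $M$ is finite, continuous and strictly positive on $[0,1]$.
\item[\textup{(b)}] If $d\le3$ and $\beta\le1/2$, then $M(\beta)=(1-\beta)^{1/(3-a)}M(0)$. Hence
\[
\gamma_\rho(p)=p(p-1)^{1/(3-a)}M(0)\qquad\text{for }p\ge2 .
\]
\item[\textup{(c)}] In case \textup{(i)}, for any $d\ge1$, we have $M(\beta)=(f(0)\fm(\beta))^{1/3}M_H$, where
\[
M_H=\sup_{v\in\cT}\Big\{\int_0^1|v(s)|^{1/2}ds-\frac12\|v\|_\cT^2\Big\},\qquad
\fm(\beta)=\begin{cases}1-\beta,&\beta\le2/3,\\[2pt] \dfrac{\beta^2}{4(2\beta-1)},&\beta\ge2/3.\end{cases}
\]
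Hence
\[
\gamma_\rho(p)=p\,f(0)^{1/3}M_H\times\begin{cases}(8-4p)^{-1/3},&1\le p\le3/2,\\ (p-1)^{1/3},&p\ge3/2.\end{cases}
\]
\end{itemize}
\end{theorem}

Thus \eqref{BCup} has the correct order in $p$ and $t$ in every dimension, and $M(1/p)$ is the sharp asymptotic value of $c_2$. Only real potentials contribute to $M(0)$. For real $V\in\cK$, in cases (ii)--(iv),
\begin{equation}\label{rayleigh}
\sigma(V)^2=\lambda(V):=\sup_{\|g\|_{L^2}=1}\int_{\R^d}\big(V|g|^2-|\nabla g|^2\big)dy .
\end{equation}
For $d=1$, $p\ge2$ and the kernel (ii), we therefore recover the limit of \cite{BCW}.

Complex potentials cannot be omitted from \eqref{defM}. Indeed $\gamma_\rho(1)=M(1)>0$, although $Eu(t,x)=u_0+tv_0$. So the formula in (b) always fails near $p=1$, and both the positive and the negative part of $u$ have super-exponentially large means. The route to full intermittency through $\gamma_\rho(1)=0$, discussed in \cite{BC16}, is thus unavailable. Nevertheless, $\gamma_\rho(p)/p$ is strictly increasing on $[2,\infty)$ when $d\le3$, and on $[1,\infty)$ in case (i).

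Several ingredients of the proof come from earlier work. The rescaling, and the combination of a complex Gaussian potential with Borell's inequality, are used in \cite{BCW} for the second moment. Gaussian isoperimetry also appears in \cite{LChen}. Lower bounds by testing against real Wick exponentials are used in \cite{BCC,BCW,WXZ}, and the ground state test in Section~\ref{s:lowi} is used in \cite{WXZ}. We apply hypercontractivity as L\^e does \cite{Le}.

Three further steps are needed here. First, positivity of the wave kernel is replaced by semigroup bounds for complex potentials which are uniform on balls of $\cK$. Second, a shift of the Gaussian contour treats all $p$ at once, without a reduction to $p=2$. Third, for the lower bound, the growing modes of successive non-self-adjoint operators are joined by short controls of negligible cost.

We do not know whether Theorem~\ref{t:M}(b) extends to $d\ge4$ in cases (ii) and (iii). We do not treat $p<1$, or the kernels with $a\ge2$ allowed by \cite{CDST}.

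\section{Framework}\label{s:frame}

In this section, we collect the Gaussian facts that we use (see \cite{Janson}) and rescale the equation.

Let $G(t,\cdot)$ be the wave kernel, with Fourier transform $\sin(t|\xi|)/|\xi|$. As in \cite{BC16,BS17}, the solution is $u(t,x)=u_0+tv_0+\sum_{n\ge1}I_n(f_n(\cdot,t,x))$, where $I_n$ is the multiple Wiener integral and
\[
f_n=G(t-t_n,x-x_n)\cdots G(t_2-t_1,x_2-x_1)(u_0+t_1v_0)1_{\{0<t_1<\dots<t_n<t\}} .
\]
The same series defines the solution for the other spatially homogeneous noises below. Its law does not depend on $x$.

\emph{Comparison.} If $W'$ and $W''$ are independent, the solution driven by $W'$ is the conditional expectation, given $W'$, of the solution driven by $W'+W''$. This is so because it is true of each multiple integral. Two consequences follow for every $p\ge1$. First, $\|u(t,x)\|_p$ does not decrease when the covariance is increased as a quadratic form on test functions supported in $[0,t]\times\R^d$. Second, by martingale convergence, the solution with spectral measure $1_{\{|\xi|\le L'\}}\mu$ tends to $u(t,x)$ in $L^p$ as $L'\to\infty$.

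\emph{The $S$-transform.} Call a potential \emph{regular} if it is a step function of time with values in $C_b^\infty(\R^d;\C)$. For regular $V$, let $u^V$ solve $\partial_t^2u^V=\Delta u^V+Vu^V$ with the same initial data as $u$. An element $V$ of the complexified Cameron--Martin space of a noise corresponds to a complex Gaussian variable $W_V$, which is linear in $V$. Put $\cE(V)=\exp(W_V-\frac12E[W_V^2])$. If $V$ is regular, then $E[I_n(f_n)\cE(V)]$ is the action of $f_n$ on $V^{\otimes n}$, which is the $n$th term of the Picard series of $u^V$. Hence
\begin{equation}\label{Str}
E[u(t,x)\cE(V)]=u^V(t,x).
\end{equation}
As $V$ runs over a dense set of real elements, the variables $\cE(V)$ are total in $L^2(\Omega)$.

\emph{The space $\cT$.} This is the homogeneous Sobolev space of order $H-\frac12\in(0,\frac12)$:
\begin{equation}\label{gagl}
\|v\|_\cT^2=C_H\iint_{\R^2}\frac{|v(s)-v(r)|^2}{|s-r|^{2H}}\,ds\,dr .
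\end{equation}
The restriction map $J:\cT\to L^2(0,1)$ is compact. We put $c_*=\|J\|^2$, so that $\int_0^1\|V(s)\|_\cK^2ds\le c_*\|V\|^2$. For an interval $I$ we have $\|1_I\|_\cT^2=C|I|^{2-2H}$. Let $\cT_m$ be spanned by the indicators of the dyadic intervals of length $2^{-m}$ in $[-m,m]$. These spaces increase, and their union is dense in $\cT$.

\emph{Rescaling.} Given $p$ and $t$, let
\[
\beta=1/p,\qquad N=p^{1/(3-a)}t^\rho,\qquad \ell=t/N,\qquad b=(b_0,b_1)=\frac{(u_0,\ell v_0)}{u_0+\ell v_0}.
\]
Then $\ell\le N^{1/\rho-1}\to0$ as $N\to\infty$. The field $u(\ell\tau,\ell y)/(u_0+\ell v_0)$ solves \eqref{SWE} with data $b$ and noise $\ell^2\dot W(\ell\tau,\ell y)$, whose covariance is
\begin{equation}\label{covN}
\frac1{pN}\,H(2H-1)\Big|\frac{\tau-\tau'}N\Big|^{2H-2}f_\ell(y-y'),\qquad f_\ell=\ell^af(\ell\,\cdot).
\end{equation}
Let $\bu$ be the value of this field at $(N,0)$. From now on, $u^V$ has data $b$.

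In cases (ii)--(iv), $f_\ell=f$. In case (i), $V\mapsto V(\ell\,\cdot)$ is an isometry between the spaces $\cK$ of $f$ and of $f_\ell$ which preserves $\sigma$, so $M$ is unchanged. We keep the symbols $\mu,\cK,\cC$ for the objects attached to $f_\ell$. In all four cases,
\begin{equation}\label{ball}
\mu(\{\xi:|\xi-\eta|\le r\})\le Cr^a\qquad(\eta\in\R^d,\ r>0).
\end{equation}
This constant, and those derived from it below, do not depend on $\ell$.

For $N\ge1$, the ratio $(u_0+tv_0)/(u_0+\ell v_0)$ lies in $[1,N]$. By compactness and Theorem~\ref{t:M}(a), Theorem~\ref{t:main} therefore reduces to the following statement. \emph{Along any sequence of pairs $(p,t)$ such that $N\to\infty$, $\beta\to\beta_*$, $b\to b_*$, and $N^{-1}\log\|\bu\|_p$ converges in $[-\infty,\infty]$, we have}
\begin{equation}\label{goal}
\lim N^{-1}\log\|\bu\|_p=M(\beta_*).
\end{equation}

For $V\in\cC$, write $V^N(\tau,y)=V(\tau/N,y)$. These functions form the complexified Cameron--Martin space of \eqref{covN}, and $V^N$ has squared norm $pN\|V\|^2$ there.

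\begin{lemma}\label{l:test}
If $V\in\cC$ is regular, then $\|\bu\|_p\ge e^{-N\cI_\beta(V)}\sup_y|u^{V^N}(N,y)|$.
\end{lemma}

\begin{proof}
Let $q\in(1,\infty]$ be conjugate to $p$. A Gaussian computation gives
\[
\log\|\cE(V^N)\|_q=\frac{pN}2\Big(\frac{\|\Re V\|^2}{p-1}+\|\Im V\|^2\Big)=N\cI_\beta(V).
\]
Apply H\"older's inequality to \eqref{Str} at $(N,y)$, and use stationarity in $y$.
\end{proof}

\section{The wave equation with a complex potential}\label{s:det}

In this section, we show that $\sigma(V)$ governs the wave equation with a time-independent potential $V\in\cK$, with constants that are uniform in $V$.

Fix $0<\kappa<\kappa'<1-a/2$. We write $\sH^\kappa$ for the Sobolev space on $\R^d$, and $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. Summing \eqref{ball} over dyadic shells gives
\begin{equation}\label{shell}
\sup_\eta\int(r^2+|\xi+\eta|^2)^{-\theta}\mu(d\xi)\le C_\theta r^{a-2\theta}\qquad(\theta>a/2,\ r>0).
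\end{equation}
Since $\widehat{Vg}(\zeta)=\int h(\xi)\hat g(\zeta-\xi)\mu(d\xi)$, the Cauchy--Schwarz inequality gives, for any Fourier multiplier $\phi$,
\begin{equation}\label{mult}
\|\phi(-i\nabla)(Vg)\|_{L^2}^2\le\frac{\|V\|_\cK^2}{(2\pi)^d}\iint|\phi(\xi+\eta)|^2|\hat g(\eta)|^2\mu(d\xi)\,d\eta .
\end{equation}
In particular, multiplication by $V$ maps $L^2$ to $\sH^{\kappa'-1}$ with norm at most $C\|V\|_\cK$.

For $\Re z>0$, let $R(z)=(z^2-\Delta)^{-1}$. Both numbers $|z\pm i|\eta||$ are at least $\Re z$, and one of them is at least $(|z|^2+|\eta|^2)^{1/2}$. So $|z^2+|\eta|^2|\ge(\Re z)(|z|^2+|\eta|^2)^{1/2}$. With \eqref{shell} and \eqref{mult}, this yields
\begin{gather}
\|R(z)\|_{\sH^{\kappa-1}\to\sH^\kappa}\le\frac1{(\Re z)\min(1,|z|)},\qquad
\|R(z)V\|_{L^2\to L^2}\le C\|V\|_\cK(\Re z)^{a/2-2},\label{R1}\\
\|R(z)V\|_{L^2\to\sH^\kappa}\le C_\delta\|V\|_\cK|z|^{\kappa-1+a/2}\qquad(\Re z\ge\delta).\label{R2}
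\end{gather}
An eigenfunction with eigenvalue $z^2$ is a nonzero solution of $g=R(z)Vg$. Hence
\begin{equation}\label{sigb}
\sigma(V)\le C\|V\|_\cK^{2/(4-a)}.
\end{equation}
In case (i), this follows instead from $|V|\le f(0)^{1/2}\|V\|_\cK$.

For $c>0$, let $V^{(c)}=c^2V(c\,\cdot)$ in cases (ii)--(iv), and $V^{(c)}=c^2V$ in case (i). Then
\begin{equation}\label{dil}
\sigma(V^{(c)})=c\,\sigma(V),\qquad\|V^{(c)}\|_\cK^2=c^{4-a}\|V\|_\cK^2 .
\end{equation}

The next proof uses a standard device of non-self-adjoint spectral theory, namely a lower bound on a determinant obtained from Harnack's inequality.

\begin{lemma}\label{l:res}
For all $r,\delta>0$ there is $C$ such that
\[
\|(1-R(z)V)^{-1}\|_{\sH^\kappa\to\sH^\kappa}\le C\qquad\text{whenever }\|V\|_\cK\le r,\ \Re z\ge\sigma(V)+\delta .
\]
Moreover, $\sigma$ is uniformly continuous on bounded subsets of $\cK$.
\end{lemma}

\begin{proof}
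\emph{Case (i).} The set $P=\{w^2:|\Re w|\le\sigma(V)\}$ is a closed parabolic region or a half-line. It is convex, it is stable under translations to the left, and it contains the range of $V$. So it contains the numerical ranges of $\Delta+V$ and of its adjoint. For $w^2\in P$ we have $|z-w||z+w|\ge\delta|z|\ge\delta^2$. Hence $z^2-\Delta-V$ is invertible on $L^2$, with inverse of norm at most $\delta^{-2}$. This bounds $(1-RV)^{-1}=1+(z^2-\Delta-V)^{-1}V$ on $L^2$. The bound on $\sH^\kappa$ follows from \eqref{R2} and $(1-RV)^{-1}=1+RV(1-RV)^{-1}$. The continuity is clear from $(\Re\sqrt w)^2=(|w|+\Re w)/2$.

\emph{Cases (ii)--(iv). Step 1. Approximation of bounded rank.} Let $\varepsilon>0$. We claim that there is $n=n(r,\varepsilon)$ such that $V:\sH^\kappa\to\sH^{\kappa-1}$ is within $\varepsilon$ of an operator of rank at most $n$.

Let $P_L$ be the projection on frequencies $|\eta|\le L$. Since $V$ maps $L^2$ to $\sH^{\kappa'-1}$, the operator $V-P_LVP_L$ has norm at most $Cr(L^{-\kappa}+L^{\kappa-\kappa'})$. Only the frequencies $|\xi|\le2L$ of $V$ contribute to $P_LVP_L$. Let $\varrho$ be the density of $\mu$. The part of $V$ with frequencies in $\{|\xi|\le2L,\ \varrho>L_1\}$ has supremum norm at most $r\mu(|\xi|\le2L,\ \varrho>L_1)^{1/2}$, which is small for large $L_1$. The part with $\varrho\le L_1$ has $L^2$ norm at most $CrL_1^{1/2}$, so it contributes an operator of Hilbert--Schmidt norm at most $C(r,L,L_1)$. Such an operator is within $C(r,L,L_1)n^{-1/2}$ of one of rank $n$. This proves the claim.

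\emph{Step 2. A determinant.} By Step 1 and \eqref{R1}, we can write $V=V_0+FF'$, where $\|R(z)V_0\|\le1/2$ for $\Re z>\delta/2$, and $F':\sH^\kappa\to\C^n$, $F:\C^n\to\sH^{\kappa-1}$. Here $n$ and the norms of $F,F'$ are bounded in terms of $r,\delta$. Put $K(z)=(1-R(z)V_0)^{-1}R(z)F$. Then $1-RV=(1-RV_0)(1-KF')$. This operator is invertible exactly when $D(z)=\det(1-F'K(z))\ne0$, and then
\begin{equation}\label{fred}
(1-RV)^{-1}=\big(1+K(1-F'K)^{-1}F'\big)(1-RV_0)^{-1}.
\end{equation}
Otherwise it has a nontrivial kernel, so that $z^2$ is an eigenvalue. Thus $D$ is holomorphic on $\Re z>\delta/2$, satisfies $|D|\le C_1(r,\delta)$ there, and has no zero in $\Re z>\sigma(V)+\delta/2$.

By \eqref{R1}--\eqref{sigb}, there is a real $z_1=z_1(r,\delta)\ge\sigma(V)+\delta$ such that $|D(z_1)|\ge1/2$, and such that $\|R(z)V\|\le1/2$ when $\Re z\ge\delta$ and $|z|\ge z_1$. The function $\log(C_1/|D|)$ is harmonic and nonnegative on $\Re z>\sigma(V)+\delta/2$, and is at most $\log(2C_1)$ at $z_1$. Harnack's inequality bounds it on $\{\Re z\ge\sigma(V)+\delta,\ |z|\le z_1\}$ in terms of $r,\delta$. Cramer's rule and \eqref{fred} now give the estimate.

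\emph{Step 3. Continuity.} Let $V,V'$ lie in the ball of radius $r$, with $\|V-V'\|_\cK$ small in terms of $r,\delta$. By the estimate and a Neumann series, $1-R(z)V'$ is invertible for $\Re z\ge\sigma(V)+\delta$. So $\sigma(V')\le\sigma(V)+\delta$, and the roles of $V,V'$ can be exchanged.
\end{proof}

By Step 1, $V$ is relatively form compact with respect to $\Delta$. Weyl's theorem then gives \eqref{rayleigh}.

On $\cX=\sH^\kappa\times\sH^{\kappa-1}$, let $A_V(g_0,g_1)=(g_1,(\Delta+V)g_0)$. This is a bounded perturbation of the skew-adjoint operator $(g_0,g_1)\mapsto(g_1,(\Delta-1)g_0)$. Therefore
\begin{equation}\label{crude}
\|e^{\tau A_V}\|\le e^{C(1+\|V\|_\cK)\tau}\qquad(\tau\ge0).
\end{equation}
We use the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN}: a $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is bounded on $\Re z>0$.

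\begin{proposition}\label{p:semi}
\textup{(a)} For every $\delta>0$ there is $C_\delta$ such that, for all $V\in\cK$ and $\tau\ge0$,
\[
\|e^{\tau A_V}\|\le C_\delta\exp\big(\tau[\sigma(V)+\delta(1+\|V\|_\cK^2)]\big).
\]
\textup{(b)} In cases \textup{(ii)--(iv)}, suppose that $\sigma(V)>0$. Then the supremum defining $\sigma(V)$ is attained. The spectrum of $A_V$ on the line $\Re z=\sigma(V)$ has a Riesz projection $\Pi$ of finite rank, and $\|e^{\tau A_V}(1-\Pi)\|=o(e^{\tau\sigma(V)})$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
Since $\|e^{\tau A_0}\|\le C(1+\tau)$, the resolvent of $A_0$ is bounded on $\Re z\ge\delta$. We have $z-A_V=(z-A_0)(1-T(z))$, where
\[
T(z)(g_0,g_1)=(z-A_0)^{-1}(0,Vg_0)=(R(z)Vg_0,\ zR(z)Vg_0).
\]
So $T(z)$ is bounded, and $1-T(z)$ is triangular with diagonal $(1-R(z)V,\,1)$. By Lemma~\ref{l:res}, $(z-A_V)^{-1}$ is bounded uniformly over $\|V\|_\cK\le r$ and $\Re z\ge\sigma(V)+\delta$.

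Form the orthogonal direct sum of the semigroups $e^{\tau(A_V-\sigma(V)-\delta)}$ over all such $V$ (and all $\ell$). It is strongly continuous by \eqref{crude}, and bounded by the Gearhart--Pr\"uss theorem. This proves (a) for $\|V\|_\cK\le r$. If $r=r(\delta)$ is large, \eqref{crude} covers the remaining $V$.

By \eqref{fred}, the resolvent of $A_V$ is meromorphic on $\Re z>0$, with principal parts of finite rank. In each half-plane $\Re z\ge\delta$ it has finitely many poles, and it is bounded there for large $|z|$. Hence $\Pi$ exists and has finite rank. On $\ker\Pi$, the resolvent is holomorphic and bounded on $\Re z>\sigma(V)-\delta$ for some $\delta>0$. The Gearhart--Pr\"uss theorem gives (b).
\end{proof}

The last result of this section shows that a growing mode can be created by a small perturbation, which may be taken real or purely imaginary.

\begin{lemma}\label{l:dense}
In cases \textup{(ii)--(iv)}, $C_c^\infty(\R^d)$ is a dense subspace of $\cK$. For $\iota\in\{1,i\}$, $V\in C_c^\infty$ and $\varepsilon>0$, there is a real $Q\in C_c^\infty$ with $\|Q\|_\cK\le\varepsilon$ and $\sigma(V+\iota Q)>0$.
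\end{lemma}

\begin{proof}
The first claim holds because $\|V\|_\cK^2=C\int|\hat V|^2\varrho^{-1}d\xi$, and $\varrho^{-1}$ is continuous with polynomial growth.

Take a nonzero $Q\in C_c^\infty$ with $Q\ge0$. By \eqref{rayleigh}, $\sigma(cQ)>0$ for large $c>0$. For $c\in\C$, Proposition~\ref{p:semi} shows that $\sigma(cQ)$ is $\log^+$ of the spectral radius of $e^{A_{cQ}}$. The logarithm of the spectral radius of a holomorphic operator function is subharmonic, by Vesentini's theorem \cite[Section 6.4]{Ransford}. So $c\mapsto\sigma(cQ)$ is continuous and subharmonic, and by \eqref{sigb} its growth exponent is at most $2/(4-a)<1$. If it vanished on the imaginary axis, it would vanish on $\Re c>0$ by the Phragm\'en--Lindel\"of principle. Thus, for either $\iota$, some real $Q\in C_c^\infty$ has $\sigma(\iota Q)>0$. By \eqref{dil} we may assume $\|Q\|_\cK\le\varepsilon$.

Let $g=R(z)\iota Qg$ with $g\ne0$ and $\Re z>0$, and let $Q_x,g_x$ be the translates by $x$. Then
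\[
\big(1-R(z)(V+\iota Q_x)\big)g_x=-R(z)Vg_x\to0\quad\text{in }\sH^\kappa\text{ as }|x|\to\infty .
\]
By Lemma~\ref{l:res} with $\delta=\Re z$, this rules out $\sigma(V+\iota Q_x)=0$ for large $|x|$.
\end{proof}

\section{The variational constant: Proof of Theorem \ref{t:M}}\label{s:var}

We begin with two observations. Applying \eqref{dil} at each time, with $c^{3-a}=1/\theta$, gives
\begin{equation}\label{Mscale}
\sup_{V\in\cC}\{S(V)-\theta\cI_\beta(V)\}=\theta^{-1/(3-a)}M(\beta)\qquad(\theta>0).
\end{equation}
Next, by Lemma~\ref{l:res} and \eqref{sigb}, for each $\delta>0$,
\[
|\sigma(V)-\sigma(V')|\le\delta(1+\|V\|_\cK^2+\|V'\|_\cK^2)+C_\delta\|V-V'\|_\cK .
\]
Integrating in time shows that $S$ is uniformly continuous on bounded subsets of $\cC$.

\begin{proof}[Proof of Theorem~\ref{t:M}]
(a) We may write
\begin{equation}\label{MXY}
M(\beta)=\sup_{X,Y\text{ real}}\Big\{S\big(\sqrt{1-\beta}\,X+i\sqrt\beta\,Y\big)-\tfrac12\|X\|^2-\tfrac12\|Y\|^2\Big\}.
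\end{equation}
Since $0\le S(V)\le C(1+\|V\|)$, the supremum is finite and can be restricted to a ball which does not depend on $\beta$. So $M$ is continuous.

In cases (ii)--(iv), Lemma~\ref{l:dense} gives both a real and an imaginary $V\in\cC$ with $S(V)>0$. One of them has $\cI_\beta(V)<\infty$. Then $M(\beta)\ge cS(V)-c^{4-a}\cI_\beta(V)>0$ for small $c$. In case (i), positivity follows from (c), since $M_H>0$.

(b) Case (i) is contained in (c). In the other cases, the covariance is $\mathsf k*\mathsf k$, where $\mathsf k\ge0$ is a product of Riesz kernels (and of $\delta_0$ in case (iv)). The map $h\mapsto\mathsf k*h$ is an isometry of $L^2(\R^{1+d})$ onto $\cC$. By continuity, it suffices to consider $V=\mathsf k*h$ with $h\in C_c^\infty$. Then $\tilde V=\mathsf k*|h|$ is bounded, $|V|\le\tilde V$ and $\|\tilde V\|=\|V\|$.

For $d\le3$ we have $G\ge0$. As $R(z)$ is convolution with $\int_0^\infty e^{-z\tau}G(\tau,\cdot)\,d\tau$, it follows that $|R(z)g|\le R(\Re z)|g|$. Suppose that $g=R(z)V(s)g\ne0$. Then $|g|\le\tilde g:=R(\Re z)\tilde V(s)|g|$, and so
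\[
((\Re z)^2-\Delta)\tilde g\le\tilde V(s)\tilde g .
\]
Testing against $\tilde g$ and using \eqref{rayleigh}, we get $\Re z\le\sigma(\tilde V(s))$. Hence $S(V)\le S(\tilde V)$. For $\beta\le1/2$ we also have $\cI_\beta(V)\ge\|V\|^2/(2-2\beta)=\cI_\beta(\tilde V)$. So real potentials suffice in \eqref{defM}, and \eqref{Mscale} for $\cI_0$, with $\theta=1/(1-\beta)$, gives the formula.

(c) Let $X,Y$ in \eqref{MXY} be step functions, and put $v(s)=(\|X(s)\|_\cK^2+\|Y(s)\|_\cK^2)^{1/2}$. By \eqref{gagl} and the triangle inequality, $\|v\|_\cT^2\le\|X\|^2+\|Y\|^2$. Since $X(s,y)^2+Y(s,y)^2\le f(0)v(s)^2$, Lemma~\ref{l:elem} gives
\[
\sigma\big(\sqrt{1-\beta}\,X(s)+i\sqrt\beta\,Y(s)\big)\le(f(0)\fm(\beta))^{1/4}v(s)^{1/2}.
\]
Conversely, for a given $v\ge0$, both inequalities are equalities for $(X,Y)=(x_1,x_2)\,v\otimes f/\sqrt{f(0)}$, where $(x_1,x_2)$ is the maximizer in that lemma. Therefore
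\begin{equation}\label{Mi}
M(\beta)=\sup_{v\ge0}\Big\{(f(0)\fm(\beta))^{1/4}\int_0^1v^{1/2}ds-\tfrac12\|v\|_\cT^2\Big\}.
\end{equation}
Replacing $v$ by $(f(0)\fm(\beta))^{1/6}v$, and noting that $\|\,|v|\,\|_\cT\le\|v\|_\cT$, we obtain (c).
\end{proof}

\section{Upper bound on the moments}\label{s:up}

In this section, we prove the upper bound in \eqref{goal}. We dominate the noise by the sum of a field which is piecewise constant in time and analytic in space, and a weak noise which is white in time. The second part is treated first.

\subsection{A weak white noise in time}

Let $B$ be a Gaussian noise which is white in time, with a finite, symmetric, compactly supported spectral measure $\nu$. Put
\[
[\nu]=\sup_\eta\ \langle\eta\rangle^{-2\kappa}\int\langle\xi+\eta\rangle^{2\kappa-2}\nu(d\xi).
\]
If $(Q_j)$ is an orthonormal basis of the space $\cK$ built from $\nu$, Parseval's identity gives
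\begin{equation}\label{HS}
\sum_j\|Q_jg\|_{\sH^{\kappa-1}}^2=\frac1{(2\pi)^d}\iint\langle\xi+\eta\rangle^{2\kappa-2}|\hat g(\eta)|^2\nu(d\xi)\,d\eta\le[\nu]\,\|g\|_{\sH^\kappa}^2 .
\end{equation}

Fix a smooth $\chi:\R^d\to[0,1]$, equal to $1$ on $\{|y|\le N+3/2\}$ and supported in $\{|y|<N+2\}$, with $|\nabla\chi|\le C$. For regular $V$, let $U^V$ solve the linear It\^o equation
\[
\partial_\tau^2U=\Delta U+VU+U\dot B,\qquad(U,\partial_\tau U)(0)=\chi b .
\]
Picard iteration solves it in $\sH^{j+1}\times\sH^j$ for every $j$. By Girsanov's theorem and finite speed of propagation,
\begin{equation}\label{SB}
E[U^V(N,y)\cE(Q)]=u^{V+Q}(N,y)\qquad(|y|\le1)
\end{equation}
for real regular $Q$ in the Cameron--Martin space of $B$. Hence these values of $U^V$ depend only on $V$ near $\{|y|\le N+1\}$. Replacing $V$ by $\chi V$, we can thus define $U(V)=U^V(N,0)$ for step potentials which are smooth only on $\{|y|<N+2\}$. By \eqref{SB} and the stationarity of $B$,
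\begin{equation}\label{shift}
U(V(\cdot+y))\text{ has the law of }U^V(N,y)\qquad(|y|<1).
\end{equation}

Divide $[0,N]$ into $2^m$ equal blocks, and let $O=\{y+iy':|y|<N+3,\ |y'|<2\}\subset\C^d$. Let $\cB$ be the space of functions on $[0,N]\times\overline O$ which are constant in time on each block, holomorphic in $O$ and continuous on $\overline O$, with the supremum norm. The Picard series, Cauchy's estimates and Gronwall's lemma show that
\begin{equation}\label{hol}
U:\cB\to L^2(\Omega)\text{ is holomorphic},\qquad\|U(V)\|_2\le C'e^{C'\|V\|_\cB},
\end{equation}
where $C'$ may depend on $N$ and $\nu$. This bound serves only to justify Gaussian integrals.

Let $\cC_{m,L}\subset\cT_m\otimes\cK$ consist of the potentials with spatial frequencies in $\{|\xi|\le L\}$.

\begin{proposition}\label{p:point}
For every $\delta>0$ there is $\varepsilon>0$ with the following property. For all $m,L$ there is $N_0=N_0(\delta,m,L)$ such that, if $N\ge N_0$, $[\nu]\le\varepsilon$, $V_0\in\cC_{m,L}$ and $\|V-V_0^N\|_\cB\le\varepsilon$, then
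\[
\|U(V)\|_2\le\exp\big(N[S(V_0)+\delta(1+\|V_0\|^2)]\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. An energy estimate.} Let $\delta'=\delta/(4+2c_*)$, and let $C_1$ be the constant of Proposition~\ref{p:semi}(a) for $\delta'$. Choose $\varepsilon$ so that
\[
C_1\big(2\varepsilon/\delta'+\sqrt{\varepsilon/\delta'}\big)\le1/2 .
\]
Consider a potential $V_0^N+V'$, with $V'$ regular and $|V'|\le2\varepsilon$. Let $e(\tau)=(E\|(U,\partial_\tau U)(\tau)\|_\cX^2)^{1/2}$ for the corresponding solution. On a block which starts at $\tau_0$ and on which $V_0^N=V_j$, put $\omega=\sigma(V_j)+\delta'(1+\|V_j\|_\cK^2)$. Duhamel's formula for $e^{\tau A_{V_j}}$, the It\^o isometry and \eqref{HS} give
\[
e(\tau)\le C_1e^{\omega(\tau-\tau_0)}e(\tau_0)+2\varepsilon C_1\int_{\tau_0}^\tau e^{\omega(\tau-r)}e(r)\,dr
+C_1\Big(\varepsilon\int_{\tau_0}^\tau e^{2\omega(\tau-r)}e(r)^2dr\Big)^{1/2}.
\]
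So the supremum $e_*$ of $e^{-(\omega+\delta')(\tau-\tau_0)}e(\tau)$ over the block satisfies $e_*\le C_1e(\tau_0)+e_*/2$. Multiplying over the blocks, and using $e(0)\le CN^{d/2}$, we obtain
\begin{equation}\label{energy}
e(N)\le C(2C_1)^{2^m}N^{d/2}\exp\big(N[S(V_0)+\tfrac\delta2(1+\|V_0\|^2)]\big).
\end{equation}

\emph{Step 2. The value at a point.} For $|y'|\le1$ we have $|V_0^N(\tau,y+iy')-V_0^N(\tau,y)|\le C_{m,L}|y'|\,\|V_0\|$. Let $r=c/(1+\|V_0\|)$, with $c=c(\varepsilon,m,L)<1/2$ small. For $|y'|\le r$, Step 1 then applies with $V'=\chi\,(V(\cdot+iy')-V_0^N)$.

The map $\zeta\mapsto U(V(\cdot+\zeta))$ is holomorphic for $|\zeta|<1$. By the mean value inequality on the ball of radius $r$ in $\C^d$, and by \eqref{shift},
\[
\|U(V)\|_2^2\le Cr^{-2d}\int_{|y'|\le r}\int_{|y|\le r}E\big|U^{V(\cdot+iy')}(N,y)\big|^2dy\,dy' .
\]
The inner integral is at most the square of the right side of \eqref{energy}. The resulting prefactor $C_{\delta,m,L}N^{d/2}(1+\|V_0\|)^{d/2}$ is at most $\exp(N\delta(1+\|V_0\|^2)/2)$ for large $N$.
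\end{proof}

\subsection{Gaussian integration}

\begin{proposition}\label{p:up}
For every $\delta\in(0,1/3)$ there is $N_0$ such that, for $p>1$ and $N\ge N_0$,
\[
\|\bu\|_p\le\frac{e^{NM_\delta}}{\delta^2(1-\beta)},\qquad\text{where }M_\delta=\delta+(1-3\delta)^{-1/(3-a)}M(\beta).
\]
\end{proposition}

\begin{proof}
Take $\varepsilon$ from Proposition~\ref{p:point}. By \eqref{Mscale} and $\|V\|^2\le2\cI_\beta(V)$,
\begin{equation}\label{slack}
S(V)+\delta(1+\|V\|^2)\le M_\delta+(1-\delta)\cI_\beta(V)\qquad(V\in\cC).
\end{equation}

\emph{Step 1. A larger noise.} On $L^2(0,1)$, the temporal covariance form is $\|J^*\varphi\|_\cT^2$. Let $\pi_m$ be the orthogonal projection of $\cT$ on $\cT_m$. Since $J$ is compact, $\varepsilon_m=\|(1-\pi_m)J^*\|^2\to0$. Moreover,
\begin{equation}\label{forms}
\|J^*\varphi\|_\cT^2\le\|\pi_mJ^*\varphi\|_\cT^2+\varepsilon_m\|\varphi\|_{L^2}^2,\qquad\|J^*\varphi\|_\cT^2\le c_*\|\varphi\|_{L^2}^2 .
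\end{equation}
By \eqref{shell}, $[\mu]\le C$. Separating $|\eta|\ge L/2$ from $|\eta|<L/2$, we also get
\[
[1_{\{|\xi|>L\}}\mu]\le C(L^{-2\kappa}+L^{2\kappa-2\kappa'}).
\]
So we can fix $m$ and $L$, depending only on $\delta$, such that for all $L'>L$ the measure
\[
\nu=\varepsilon_m1_{\{|\xi|\le L\}}\mu+c_*1_{\{L<|\xi|\le L'\}}\mu
\]
satisfies $[\nu]\le\varepsilon$.

Let $(e_j)$ be a real orthonormal basis of $\cT_m$. Let $Z_j$ be independent real stationary Gaussian fields with spectral measure $1_{\{|\xi|\le L\}}\mu$, independent of $B$. Put
\[
Z(\tau,y)=(pN)^{-1/2}\sum_je_j(\tau/N)Z_j(y).
\]
The Cameron--Martin space of $Z$ consists of the $X^N$ with $X\in\cC_{m,L}$ real, and $X^N$ has squared norm $pN\|X\|^2$.

Apply \eqref{forms} at each spatial frequency. On $[0,N]\times\R^d$, the covariance \eqref{covN}, truncated to $|\xi|\le L'$, is then dominated by that of $Z+\sqrt\beta\dot B$. Let $\bar u$ and $\tilde u$ be the values at $(N,0)$ of the solutions driven by $Z+\sqrt\beta\dot B$ and by $Z+\dot B$. They exist because both noises are dominated by a noise white in time with finite spectral measure. By the comparison in Section~\ref{s:frame}, it suffices to bound $\|\bar u\|_p$ uniformly in $L'$.

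Given $Z$, the $n$th chaos of $\bar u$ in $B$ is $\beta^{n/2}$ times that of $\tilde u$. Since $\beta(p-1)\le1$, Nelson's hypercontractivity theorem \cite[Chapter 5]{Janson} gives
\begin{equation}\label{hyper}
E|\bar u|^p\le E_Z\big[(E_B|\tilde u|^2)^{p/2}\big].
\end{equation}

\emph{Step 2. A shift of contour.} Let $Z'$ be an independent copy of $Z$, and let $E'$ denote expectation over $Z'$. The classical formula for Wick ordering reads
\[
\tilde u=E'U(Z+iZ').
\]
To check it, pair the right side with the Wick exponentials of $X^N$ for $Z$ and of $Q$ for $B$. By the Cameron--Martin theorem and \eqref{SB}, the result is $E\,u^{X^N+Q+Z+iZ'}(N,0)$. The law of $Z+iZ'$ is invariant under multiplication by complex numbers of modulus one. By the mean value property, the result is therefore $u^{X^N+Q}(N,0)$, which is the $S$-transform of $\tilde u$ by \eqref{Str}.

Let $X\in\cC_{m,L}$ be real, and let $\Xi$ be the Wiener integral with respect to $Z'$ which corresponds to $X^N$. For $V\in\cB$ and real $\zeta$, the Cameron--Martin theorem gives
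\[
E'U(V+iZ')=E'\big[U(V+iZ'+i\zeta X^N)\exp(-\zeta\Xi-\zeta^2pN\|X\|^2/2)\big].
\]
The right side is entire in $\zeta$, by \eqref{hol} and Fernique's theorem. Taking $\zeta=i\beta$, we obtain
\begin{equation}\label{contour}
\|E'U(V+iZ')\|_2\le e^{\beta N\|X\|^2/2}\,E'\|U(V-\beta X^N+iZ')\|_2 ,
\end{equation}
where the norms are taken over $B$. This holds for every $V$ and $X$, so $X$ may be chosen depending on $V$.

\emph{Step 3. Isoperimetry.} The fields $Z_j$ are entire, with variance at most $C_L$ on $\{|\Im y|\le3\}$. Cover $O$ by $CN^d$ balls of radius $1/2$ and use the mean value inequality. This gives $E\|Z\|_\cB^n\le C_{n,m,L}N^{d-n/2}$ for each $n$. Hence $P(\|Z\|_\cB\le\varepsilon/2)\ge1/2$ for large $N$, uniformly in $p$. Let
\[
r(Z)=\inf\{\|X\|:\ X\in\cC_{m,L}\text{ real},\ \|Z-X^N\|_\cB\le\varepsilon/2\}.
\]
Borell's inequality \cite[Chapter 4]{Ledoux} implies that a set of Gaussian measure at least $1/2$, enlarged by the Cameron--Martin ball of radius $x$, has measure at least $1-e^{-x^2/2}$. Thus $P(r(Z)>x)\le e^{-pNx^2/2}$, and so
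\begin{equation}\label{borell}
E\exp\big(\theta pN\,r(Z)^2/2\big)\le(1-\theta)^{-1}\qquad(0\le\theta<1).
\end{equation}

\emph{Step 4. Conclusion.} By weak compactness, the infima $r(Z)$ and $r(Z')$ are attained, say at $X$ and $Y$. Then $Z-\beta X^N+iZ'$ is within $\varepsilon$ of $V_0^N$ in $\cB$, where
\[
V_0=(1-\beta)X+iY,\qquad\cI_\beta(V_0)=\tfrac12(1-\beta)r(Z)^2+\tfrac12p\,r(Z')^2 .
\]
Combine \eqref{contour}, Proposition~\ref{p:point} and \eqref{slack}, and integrate over $Z'$ using \eqref{borell}. This gives
\[
(E_B|\tilde u|^2)^{1/2}\le\delta^{-1}\exp\Big(NM_\delta+\big(1-\delta(1-\beta)\big)N\,r(Z)^2/2\Big).
\]
By \eqref{hyper} and \eqref{borell} again, $E|\bar u|^p\le\delta^{-p}e^{pNM_\delta}/(\delta(1-\beta))$. Neither this bound nor $N_0$ depends on $L'$.
\end{proof}

If $\beta_*<1$, Proposition~\ref{p:up} and the continuity of $M$ give the upper bound in \eqref{goal}. If $\beta_*=1$, then $t\to\infty$, and eventually $\|u(t,x)\|_p\le\|u(t,x)\|_q$ for any fixed $q>1$. The limit in \eqref{goal} is then at most $q^{1/(3-a)}M(1/q)$, which tends to $M(1)$ as $q\downarrow1$.

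\section{Lower bound on the moments}\label{s:low}

In this section, we prove the lower bound in \eqref{goal}. By Lemma~\ref{l:test}, we need nearly optimal potentials for which the deterministic solution actually grows like $e^{NS(V)}$. The difficulty is to exclude cancellations. Fix $\delta>0$.

\subsection{Case (i): Bounded covariance}\label{s:lowi}

We first treat a real time-independent potential, and then deform it analytically.

\emph{Step 1. A real potential.} Recall that $\mu$ is the spectral measure of $f_\ell$, and let
\[
q(y)=\mu(|\xi|\le1)^{-1/2}\int_{|\xi|\le1}e^{i\xi\cdot y}\mu(d\xi).
\]
Then $q$ is real, $\|q\|_\cK=1$ and $|q|\le f(0)^{1/2}$. Since $\ell\to0$, we have $q\to f(0)^{1/2}$ locally uniformly. So the quantity $\lambda=\lambda(q)$ defined in \eqref{rayleigh} tends to $f(0)^{1/2}$. We claim that
\begin{equation}\label{ground}
\sup_y|u^q(N,y)|\ge b_0\cosh(N\sqrt\lambda)+b_1\frac{\sinh(N\sqrt\lambda)}{\sqrt\lambda}.
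\end{equation}

Let $q'=q+\varepsilon\chi_0(\cdot/r)$, where $\chi_0\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ near $0$. For large $r$ we have $\lambda(q')>\lambda$, while the essential spectrum of $\Delta+q'$ lies in $(-\infty,\lambda]$. So $\lambda(q')$ is an isolated eigenvalue, with a positive and exponentially decaying eigenfunction $\psi$ \cite[Section C]{Simon}. The function $\phi(\tau)=\int\psi\,u^{q'}(\tau,\cdot)/\int\psi$ solves $\phi''=\lambda(q')\phi$ with data $b$. This gives \eqref{ground} with $u^{q'}$ on the left.

In the algebra of Fourier transforms of finite measures, the Picard series converges and depends holomorphically on the potential. The norm of $q'-q$ in this algebra is $C\varepsilon$, whatever $r$. Letting $\varepsilon\to0$ with $N$ fixed proves \eqref{ground}.

\emph{Step 2. An analytic family.} Let $(x_1,x_2)$ be the maximizer in Lemma~\ref{l:elem} for $\beta_*$, and write
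\[
c=\sqrt{1-\beta_*}\,x_1+i\sqrt{\beta_*}\,x_2=|c|e^{i\vartheta},\qquad0\le\vartheta\le\pi/2 .
\]
By \eqref{Mi} and density, there are $m$ and a nonnegative $v\in\cT_m$, positive on $[0,1]$, such that
\[
f(0)^{1/4}\int_0^1\Re\sqrt{cv}\,ds-\tfrac12\|v\|_\cT^2>M(\beta_*)-\delta .
\]
For $\zeta\in\C$, let $v_\zeta=e^{i\vartheta\zeta}(|c|v)^{\zeta(2-\zeta)}$ where $v>0$, and $v_\zeta=0$ elsewhere. Put $V_\zeta=v_\zeta\otimes q$. For $\zeta=0$, this potential equals $q$ on $[0,1]$.

Let $\Gamma$ be the rectangle $\{-\eta\le\Re\zeta\le1,\ |\Im\zeta|\le\eta\}$, and let $\Gamma_1$ be its right side. We have
\[
\arg v_\zeta=\vartheta\Re\zeta+2(1-\Re\zeta)(\Im\zeta)\log(|c|v).
\]
So $|\arg v_\zeta|\le\pi/2$ on $\Gamma$ if $\eta$ is small. Then $\Re\sqrt{-v_\zeta}\le\Re\sqrt{v_\zeta}$, and therefore
\[
S(V_\zeta)\le h(\zeta):=f(0)^{1/4}\Re\int_0^1\sqrt{v_\zeta}\,ds\qquad(\zeta\in\Gamma).
\]
The function $h$ is harmonic.

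On $\Gamma_1$, the function $v_\zeta/c$ is real, and it tends to $v$ in $\cT$ as $\eta\to0$. Also, $(\Re c)^2/(1-\beta)+(\Im c)^2/\beta$ tends to a limit which is at most $1$. So for small $\eta$, and far enough along the sequence,
\begin{equation}\label{side}
h(\zeta)-\cI_\beta(V_\zeta)\ge M(\beta_*)-2\delta\qquad(\zeta\in\Gamma_1).
\end{equation}

\emph{Step 3. The two-constants theorem.} The function
\[
F_N(\zeta)=N^{-1}\log\sup_y\big|u^{V_\zeta^N}(N,y)\big|-h(\zeta)
\]
is subharmonic. Proposition~\ref{p:point} with $\nu=0$ and $L=1$, applied to the spatial translates of $V_\zeta$, gives $\sup_\Gamma F_N\le o(1)$. By \eqref{ground}, $F_N(0)\ge-o(1)$. If $\omega>0$ is the harmonic measure of $\Gamma_1$ seen from $0$, then
\[
F_N(0)\le\omega\sup_{\Gamma_1}F_N+(1-\omega)\sup_\Gamma F_N .
\]
Hence $\sup_{\Gamma_1}F_N\ge-o(1)$. By \eqref{side} and Lemma~\ref{l:test}, the limit in \eqref{goal} is at least $M(\beta_*)-2\delta$.

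\subsection{Cases (ii)--(iv): Homogeneous covariance}

Let $\iota=i$ if $\beta_*=1$, and $\iota=1$ otherwise. A \emph{control} is a potential $Q(\tau,y)=\iota1_I(\tau)Q_0(y)$, where $I\subset[0,1]$ is an interval and $Q_0\in C_c^\infty$ is real. Let $\cP_Q$ be the map from Cauchy data at time $0$ to Cauchy data at time $1$ for the wave equation with potential $Q$. The difference $\cP_Q-\cP_0$ is bounded on $\cX$, and it sends constant data to smooth compactly supported data.

Write $\sH^\infty=\bigcap_j\sH^j$. Call a functional on $\cX$ \emph{admissible} if it has the form
\[
\Lambda(g_0,g_1)=\int\psi\,(c_0g_0+c_1g_1)\,dy,
\]
where $(c_0,c_1)\ne0$, $\psi\in\sH^\infty$, and $\{\psi\ne0\}$ is dense in $\R^d$.

\begin{lemma}\label{l:control}
Let $\Lambda$ be admissible. Let $\varphi\ne0$ be either a pair of constants or an element of $\sH^\infty\times\sH^\infty$. Then $\Lambda((\cP_Q-\cP_0)\varphi)\ne0$ for some control $Q$.
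\end{lemma}

\begin{proof}
Let $\Phi$ be the free wave with data $\varphi$, and let
\[
\Psi(\tau,\cdot)=c_0G(1-\tau,\cdot)*\psi+c_1(\partial_tG)(1-\tau,\cdot)*\psi .
\]
By Duhamel's formula, the derivative of $\zeta\mapsto\Lambda((\cP_{\zeta Q}-\cP_0)\varphi)$ at $0$ is $\int_0^1\!\int Q\Phi\Psi\,dy\,d\tau$. If the conclusion fails, then $\Phi\Psi=0$ on $[0,1]\times\R^d$.

As $\tau\uparrow1$, we have $\Psi\to c_1\psi$ uniformly. If $c_1=0$, then $\Psi/(1-\tau)\to c_0\psi$ uniformly. So whenever $\psi(y)\ne0$, we have $\Phi(\tau,y)=0$ for $\tau$ near $1$. By continuity, the Cauchy data of $\Phi$ at time $1$ vanish everywhere. This forces $\varphi=0$.
\end{proof}

\emph{Step 1. The potential.} By the continuity of $S$ and Lemma~\ref{l:dense}, there are $m$ and $V\in\cT_m\otimes C_c^\infty$ with
\[
S(V)-\cI_{\beta_*}(V)>M(\beta_*)-\delta,
\]
such that the values $V_1,\dots,V_k$ of $V$ on the $k=2^m$ dyadic intervals of $[0,1]$ satisfy $\sigma_j:=\sigma(V_j)>0$. Here real and imaginary parts are approximated separately, so that $V$ is real if $\beta_*=0$ and imaginary if $\beta_*=1$.

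By Proposition~\ref{p:semi}(b), there are $\psi_j\ne0$ and $z_j$ with $(\Delta+V_j)\psi_j=z_j^2\psi_j$ and $\Re z_j=\sigma_j$. Elliptic regularity gives $\psi_j\in\sH^\infty$. A solution of $|\Delta\psi|\le C|\psi|$ on $\R^d$ which vanishes on a nonempty open set vanishes identically \cite[Theorem XIII.63]{RS}. So
\[
\Lambda_j(g_0,g_1)=\int\psi_j(z_jg_0+g_1)\,dy
\]
is admissible. It satisfies $\Lambda_jA_{V_j}=z_j\Lambda_j$. Let $\Pi_j$ be the projection of Proposition~\ref{p:semi}(b) for $V_j$. Its range lies in the domain of every power of $A_{V_j}$, hence in $\sH^\infty\times\sH^\infty$. We also put $\Lambda_{k+1}(g_0,g_1)=\int e^{-|y|^2}g_0\,dy$.

\emph{Step 2. Joining the growing modes.} We reserve $k+1$ time windows of length one: one at the start of each of the $k$ blocks of $[0,N]$, and the interval $[N-1,N]$. What remains of the $j$th block has length $\tau_j\ge N/k-2$. For controls $Q_1,\dots,Q_{k+1}$, set
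\[
D_j=\cP_{Q_j}-\cP_0,\qquad Y_0=b,\qquad Y_j=e^{\tau_jA_{V_j}}D_jY_{j-1}\quad(1\le j\le k).
\]
We choose the controls inductively, independently of $N$, so that along a subsequence
\begin{equation}\label{induct}
\|Y_j\|\ge ce^{\sigma_j\tau_j}\|Y_{j-1}\|,\qquad Y_j/\|Y_j\|\to\varphi_j\in\operatorname{Ran}\Pi_j ,
\end{equation}
for some $c>0$. The norms are those of $\cX$, and that of $\C^2$ for $Y_0$. We start from $\varphi_0=b_*/\|b_*\|$.

Given $\varphi_{j-1}$, Lemma~\ref{l:control} provides $Q_j$ with $\Lambda_j(D_j\varphi_{j-1})\ne0$. For large $N$,
\[
|\Lambda_j(Y_j)|=e^{\sigma_j\tau_j}|\Lambda_j(D_jY_{j-1})|\ge ce^{\sigma_j\tau_j}\|Y_{j-1}\|,
\]
which gives the first part of \eqref{induct}. Proposition~\ref{p:semi}(b) then shows that $\|(1-\Pi_j)Y_j\|=o(\|Y_j\|)$. Since $\Pi_j$ has finite rank, the second part holds along a further subsequence.

A last application of Lemma~\ref{l:control} gives $Q_{k+1}$ such that, for large $N$,
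\begin{equation}\label{last}
|\Lambda_{k+1}(D_{k+1}Y_k)|\ge c\|Y_k\|\ge c'e^{NS(V)} .
\end{equation}

\emph{Step 3. The cost of the controls.} Expand each difference $D_j$. Then $\Lambda_{k+1}(D_{k+1}Y_k)$ becomes a signed sum of $2^{k+1}$ terms
\[
\int e^{-|y|^2}u^{\tilde V^N}(N,y)\,dy .
\]
In each term, $\tilde V^N$ equals $V^N$ outside the windows, and equals either $0$ or the time shift of $Q_j$ in the $j$th window. By \eqref{last}, one of these potentials satisfies $\sup_y|u^{\tilde V^N}(N,y)|\ge c''e^{NS(V)}$.

The difference $\tilde V-V$ is a sum of at most $2k+2$ terms $1_I\otimes g$, where $|I|\le1/N$ and $g$ belongs to a fixed finite subset of $C_c^\infty$. Hence $\|\tilde V-V\|\le CN^{H-1}\to0$. Moreover, $\tilde V$ is real if $\beta_*=0$ and imaginary if $\beta_*=1$. So $\cI_\beta(\tilde V)\to\cI_{\beta_*}(V)$ in all cases. By Lemma~\ref{l:test}, the limit in \eqref{goal} is at least
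\[
S(V)-\cI_{\beta_*}(V)>M(\beta_*)-\delta .
\]
Since $\delta$ is arbitrary, \eqref{goal} holds, and Theorem~\ref{t:main} is proved. \qed

\appendix
\section{An elementary maximization}

\begin{lemma}\label{l:elem}
For $\beta\in[0,1]$,
\[
\max_{x_1^2+x_2^2\le1}\Re\sqrt{\sqrt{1-\beta}\,x_1+i\sqrt\beta\,x_2}=\fm(\beta)^{1/4},
\]
and the maximum is attained at a point of the unit circle with $x_1,x_2\ge0$.
\end{lemma}

\begin{proof}
By homogeneity and the identity $2(\Re\sqrt w)^2=\Re w+|w|$, we may restrict to that quarter circle. We must then show that
\[
\phi(x)=\sqrt{1-\beta}\,x+\sqrt{\beta-(2\beta-1)x^2}
\]
has maximum $2\fm(\beta)^{1/2}$ on $[0,1]$. If $\beta\le1/2$, then $\phi$ is increasing. If $\beta>1/2$, then $\phi$ is concave, with critical point given by $x^2=(1-\beta)/(2\beta-1)$. This point lies in $[0,1]$ exactly when $\beta\ge2/3$. So the maximum is $\phi(1)=2\sqrt{1-\beta}$ for $\beta\le2/3$, and $\beta/\sqrt{2\beta-1}$ for $\beta\ge2/3$.
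\end{proof}

\end{document}
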